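\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbf A}
\newcommand{\F}{\mathbf F}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\gm}{\boldsymbol\gamma}
\newcommand{\Lm}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\dvg}{div}

\title{Universal extinction of signed solutions to Trudinger's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

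\begin{document}

\begin{abstract}
Let $p>1$, $p\neq2$. We construct a single Lipschitz boundary datum under which every solution to
\[
\pl_t\big(|u|^{p-2}u\big)-\Delta_pu=0
\]
with initial datum bounded by one vanishes identically at a prescribed, arbitrarily small time $T$. Hence the equation is globally null controllable in small time, by a control that does not depend on the initial state, and backward uniqueness fails on a whole ball of initial data. In a tube with insulated walls, two scalar functions of time suffice in every dimension. No such datum exists for the heat equation. The datum has size $\exp(\gm T^{-1/(p-1)})$, and this order is optimal. The proof uses explicit barriers, a self-similar solution and De Giorgi's iteration.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction and Main Results}

Fix a bounded open set $E\subset\R^N$, $N\ge1$, and put $E_T=E\times(0,T]$. This paper is about sign-changing solutions to
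\begin{equation}\label{eq}
\pl_t\big(|u|^{p-2}u\big)-\dvg\A(x,t,Du)=0\quad\text{in }E_T .
\end{equation}
Here $p>1$, and $\A$ is a Carath\'eodory vector field such that, for a.e.\ $(x,t)$ and all $\xi\in\R^N$,
\begin{equation}\label{growth}
\A(x,t,\xi)\cdot\xi\ge C_o|\xi|^p,\qquad |\A(x,t,\xi)|\le C_1|\xi|^{p-1},
\end{equation}
with positive constants $C_o,C_1$. Except in Theorem~\ref{T3}, we also require, for all $\xi,\eta\in\R^N$ and $s\in\R$,
\begin{equation}\label{mono}
\big(\A(x,t,\xi)-\A(x,t,\eta)\big)\cdot(\xi-\eta)\ge0,\qquad \A(x,t,se_1)=|s|^{p-2}s\,e_1 .
\end{equation}
The case of main interest is Trudinger's equation
\begin{equation}\label{proto}
\pl_t\big(|u|^{p-2}u\big)-\Delta_pu=0 .
\end{equation}
No regularity is needed in the directions orthogonal to $e_1$. For instance, $\A=(|\xi_1|^{p-2}\xi_1,\,a(x,t)|\xi'|^{p-2}\xi')$ is admissible for any measurable $a$ lying between two positive constants.

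B\"ogelein, Duzaar and Liao \cite{BDL} proved that signed solutions are H\"older continuous, just as non-negative ones are. A second basic property of non-negative solutions is that they cannot die out in finite time. We show that for signed solutions this property fails in a way that has no linear counterpart.

The parameters $p,N,C_o,C_1$ are called the \emph{data}. The letter $\gm$ stands for positive constants that depend on the data only and need not be the same at each occurrence. Weak solutions are defined in Section~\ref{S:def}.

\subsection{Dirichlet Data}
We begin with the problem
\begin{equation}\label{D}
\left\{\begin{array}{ll}
\pl_t\big(|u|^{p-2}u\big)-\dvg\A(x,t,Du)=0&\text{in }E_T,\\[3pt]
u=g(x_1,t)&\text{on }\pl E\times(0,T],\\[3pt]
u(\cdot,0)=u_o&\text{in }E .
\end{array}\right.
\end{equation}

\begin{theorem}\label{T1}
Let $p\neq2$ and $R,T>0$. There is a Lipschitz function $g\colon[0,R]\times[0,T]\to\R$, determined by $R$, $T$ and the data and vanishing for $t=0$ and $t=T$, with the following property. For every open set $E\subset(0,R)^N$, every $\A$ satisfying \eqref{growth}--\eqref{mono} and every $u_o$ with $\|u_o\|_\infty\le1$, every weak solution to \eqref{D} satisfies
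\[
u(\cdot,T)\equiv0\quad\text{in }E .
\]
Moreover, for $0\le t<T$,
\begin{equation}\label{cost}
\max\big\{\|g(\cdot,t)\|_\infty,\|u(\cdot,t)\|_\infty\big\}
\le\exp\Big[\gm+\gm\Big(\frac{R^p}{T}\Big)^{\frac1{p-1}}-\frac12\Big(\frac{R^p}{T-t}\Big)^{\frac1{p-1}}\Big].
\end{equation}
\end{theorem}

Weak solutions exist for all bounded $u_o$ (Appendix~\ref{S:ex}), and the structure conditions are preserved when $u$ is multiplied by a constant. This gives two consequences.

\begin{corollary}
For $p\ne2$, equation \eqref{eq} is globally null controllable from the boundary, in any time and in any bounded open set. The same control $Mg$ serves for all initial data with $\|u_o\|_\infty\le M$.
\end{corollary}

\begin{corollary}
For $p\neq2$, backward uniqueness fails for \eqref{D}. There is a Lipschitz lateral datum for which the whole unit ball of $L^\infty(E)$ is mapped to one point at time $T$.
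\end{corollary}

\begin{remark}
The restriction $p\neq2$ is necessary. Two solutions of the heat equation with the same lateral datum which agree at time $T$ agree at all earlier times \cite{LM}.
\end{remark}

\subsection{Two Scalar Data}
Let $N\ge2$ and let $\Sigma\subset(0,1)^{N-1}$ be a Lipschitz domain. In the tube $E=(0,R)\times R\Sigma$ we insulate the wall and prescribe a spatially constant value on each end:
\begin{equation}\label{M}
\left\{\begin{array}{ll}
\pl_t\big(|u|^{p-2}u\big)-\dvg\A(x,t,Du)=0&\text{in }E_T,\\[3pt]
u=g(0,t)\ \text{ for }x_1=0,\qquad u=g(R,t)&\text{for }x_1=R,\\[3pt]
\A(x,t,Du)\cdot\mathbf n=0&\text{for }x\in(0,R)\times\pl(R\Sigma),\\[3pt]
u(\cdot,0)=u_o&\text{in }E .
\end{array}\right.
\end{equation}

\begin{theorem}\label{T2}
Let $p\ne2$ and $R,T>0$. There is a Lipschitz function $g$, determined by $R,T,\Sigma$ and the data, such that every weak solution to \eqref{M} with $\|u_o\|_\infty\le1$ vanishes identically at time $T$. Estimate \eqref{cost} holds with $\gm$ depending also on $\Sigma$.
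\end{theorem}

\begin{remark}
For the heat equation this fails even if the two functions may depend on $u_o$. Indeed, let $\varphi$ be a non-constant Neumann eigenfunction of $R\Sigma$. Then $\int_Eu\sin(\pi x_1/R)\varphi(x')\dx$ solves a homogeneous linear differential equation in $t$, whatever $g$ is.
\end{remark}

\subsection{Optimality of the Amplitude}
The order of \eqref{cost} as $T\downarrow0$ cannot be lowered, even for one initial datum and a control adapted to it.

\begin{theorem}\label{T3}
Let $p>1$ and assume \eqref{growth} only. There is $c\in(0,1)$ depending on the data with the following property. If $T\le cR^p$ and $u$ is a weak solution to \eqref{eq} in $B_R\times(0,T]$ with $u(\cdot,0)=1$ and $u(\cdot,T)\le0$, then
\[
\|u\|_{\infty,B_R\times(0,T)}\ge\exp\Big[c\Big(\frac{R^p}{T}\Big)^{\frac1{p-1}}\Big].
\]
\end{theorem}

\subsection{Novelty and Significance}
The known results on \eqref{proto} exclude extinction in the two most natural situations. A non-negative solution that vanishes at some time has vanished at all earlier times. This follows from Trudinger's Harnack inequality \cite{Tr} or from the expansion of positivity; see \cite[Appendix~B]{BDL} and \cite[Proposition~2.4]{BDGLS}. A signed solution with zero lateral datum cannot become extinct either, because its Rayleigh quotient does not increase; see \cite{HL} and, for the resulting backward uniqueness at the zero solution, \cite{SS}. Time-dependent lateral data for signed solutions have been studied from the point of view of forward uniqueness \cite{ALP,AP}. Our theorems apply to every weak solution, so forward uniqueness is never needed.

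The heat equation is null controllable \cite{FR,LR,FI}, at a cost of order $e^{\gm/T}$ \cite{Se,Gu}, but the control has to depend on the initial state. Much less is known for degenerate or singular quasi-linear diffusion. Coron, D\'iaz, Drici and Mingazzini \cite{CDDM} obtain global null controllability of the one-dimensional porous medium equation using an interior control in addition to a boundary control. The results in \cite{Ge,FLTM} are local. Those in \cite{CL} are approximate, except for equations whose solutions become extinct on their own. We have not found an exact controllability result for \eqref{proto} with $p\ne2$ in the literature. For $p<2$ some loss of information may be expected, since near a non-zero constant \eqref{proto} resembles the singular $p$-Laplace equation, whose solutions become constant in finite time \cite[Chapter~VII]{DB}. That effect is absent for $p>2$, and it gives neither the value zero nor short times.

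The usual route to controllability passes through linearization and Carleman estimates. It is obstructed here, because the linearized coefficients degenerate or blow up wherever $u$ or $Du$ vanishes. Our argument rests on a different mechanism, which can be seen from a formal computation. The function $U=e^{x_1+t}$ solves \eqref{proto}. If $u=Ue^{\phi}$ with $\phi=\phi(x_1,t)$ small, then to first order
\[
\phi_t=\phi_{x_1x_1}+p\,\phi_{x_1},
\]
and this equation has the positive solution $\phi=\exp(-\frac p2x_1-\frac{p^2}4t)$. The corresponding difference $u^{p-1}-U^{p-1}$ is of order
\begin{equation}\label{gain}
U^{p-1}\phi\sim\exp\Big[\Big(p-1-\frac{p^2}{4}\Big)t\Big]=\exp\Big[-\frac{(p-2)^2}{4}\,t\Big].
\end{equation}
Thus, for $p\neq2$, a growing wave makes the \emph{absolute} difference between solutions decay. It remains to remove the wave. For this we use a self-similar solution which first resembles $U$ and later becomes as small as we wish. The $L^1$-contraction guarantees that the gain \eqref{gain} is not lost in between.

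Several ingredients come from earlier work. Leaving the target along a large auxiliary trajectory is Coron's return method \cite{Co}. Damping by a strong drift was exploited by Coron and Guerrero \cite{CG}. Iterating over a geometric sequence of frequencies is the scheme of Lebeau and Robbiano \cite{LR}. The chain rule and the $L^1$-contraction are in the spirit of \cite{AL,Ot}, and sign-changing similarity solutions are classical for the porous medium equation \cite{Hu}. The new points are the gain \eqref{gain} and its combination with the self-similar solution.

We also state what is not achieved. The datum acts on the whole boundary, or on both ends of a tube; controls supported in an arbitrary small set are not treated. The second condition in \eqref{mono} is essential for our proof, so Theorems~\ref{T1} and~\ref{T2} do not cover the full class of equations in \cite{BDL}.

\subsection{Notations and Definitions}\label{S:def}
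We write
\[
\beta(s)=|s|^{p-2}s,\qquad s_\pm=\max\{\pm s,0\},\qquad p'=\tfrac p{p-1}.
\]

\subsubsection{Notion of Solution}
For \eqref{D} let $\V=W^{1,p}_o(E)$. For \eqref{M} let $\V$ consist of the functions in $W^{1,p}(E)$ whose trace vanishes on both ends of the tube. A function
\[
u\in C\big([0,T];L^p(E)\big)\cap L^p\big(0,T;W^{1,p}(E)\big)
\]
is a \emph{weak solution with datum $g$} if $u-g\in L^p(0,T;\V)$, $u(\cdot,0)=u_o$, and
\begin{equation}\label{weak}
\iint_{E_T}\beta(u)\varphi_t\dx\dt=\iint_{E_T}\F\cdot D\varphi\dx\dt,\qquad\F=\A(x,t,Du),
\end{equation}
for all $\varphi\in W^{1,p}(0,T;L^p(E))\cap L^p(0,T;\V)$ with compact support in time. In Theorem~\ref{T3} we take $\V=W_o^{1,p}(B_R)$ and impose no lateral condition.

Problems \eqref{D} and \eqref{M} will be treated together. In the second case, $\Sigma$ is counted among the data.

\subsubsection{Scaling}
If $u$ solves \eqref{eq}, $M\neq0$ and $\varrho>0$, then
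\begin{equation}\label{scaling}
\tilde u(x,t)=M^{-1}u(\varrho x,t_o+\varrho^pt)
\end{equation}
solves \eqref{eq} with the field $\beta(\varrho/M)\A(\varrho x,t_o+\varrho^pt,M\xi/\varrho)$. This field satisfies \eqref{growth}--\eqref{mono} with the same constants.

\section{Some Technical Tools}

By \cite[Lemmas~2.1 and~2.2]{BDL}, for $a\ne b$,
\begin{equation}\label{alg}
\frac{\beta(a)-\beta(b)}{a-b}\simeq\big(|a|+|b|\big)^{p-2}\simeq\frac1{(a-b)^2}\int_b^a(s-b)\beta'(s)\ds,
\end{equation}
where $\simeq$ means that the ratio lies between two positive constants depending on $p$.

We use two properties of $\V$. First, if $w\in W^{1,p}(E)$ and $|w|\le|\varphi|$ for some $\varphi\in\V$, then $w\in\V$. Second,
\begin{equation}\label{GN}
\int_E|w|^{p\frac{N+2}N}\dx\le\gm\int_E|Dw|^p\dx\,\Big(\int_Ew^2\dx\Big)^{\frac pN}\qquad\text{for }w\in\V\cap L^2(E).
\end{equation}
For $\V=W^{1,p}_o(E)$ this is the Gagliardo--Nirenberg inequality \cite[Chapter~I]{DB}. For the tube with $R=1$ it follows from that case by extension across the Lipschitz boundary and the bound $\|w\|_p\le\|Dw\|_p$. It is invariant under dilations, so $\gm$ does not depend on $R$.

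Given a non-decreasing Lipschitz function $H$ with $H(0)=0$, set
\[
\HH(a,b)=\int_b^aH(s-b)\beta'(s)\ds .
\]
Since $\beta'$ is locally integrable, $\HH$ is continuously differentiable in $b$, and
\[
\pl_b\HH(a,b)=-\int_b^aH'(s-b)\beta'(s)\ds .
\]

\begin{lemma}\label{L:chain}
Let $J\subset(0,T)$ be an open interval. Suppose $u\in L^p(J;W^{1,p}(E))$ satisfies the identity in \eqref{weak} on $E\times J$ for some $\F\in L^{p'}(E\times J;\R^N)$. Let $v\in L^p(J;W^{1,p}(E))$ with $v,v_t$ bounded, and let $\psi\ge0$ be Lipschitz in $(x,t)$. If $\psi H(u-v)\in L^p(J;\V)$, then, in the sense of distributions in $J$,
\[
\ddt\int_E\psi\,\HH(u,v)\dx+\int_E\F\cdot D\big[\psi H(u-v)\big]\dx
=\int_E\big[\psi_t\HH(u,v)+\psi v_t\,\pl_b\HH(u,v)\big]\dx .
\]
\end{lemma}

\begin{proof}
Multiplying $\psi$ by a non-negative test function of $t$, we may assume that $\psi$ has compact support in time, and prove the identity integrated over $J$. Put $\eta=\psi H(u-v)$. For small $h$ of either sign use $\varphi_h(t)=\frac1h\int_t^{t+h}\eta\ds$ in \eqref{weak}. This yields
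\[
\iint\frac{\beta(u(t))-\beta(u(t-h))}{h}\,\eta(t)\dx\dt+\iint\F\cdot D\varphi_h\dx\dt=0 .
\]
The second integral tends to $\iint\F\cdot D\eta\dx\dt$ as $h\to0$. Since $H$ is non-decreasing,
\[
\big(\beta(a)-\beta(a')\big)H(a-b)\ge\HH(a,b)-\HH(a',b).
\]
Hence, after a shift in time, for $h>0$ the first integral is at least
\[
\iint\frac{\psi(t)\HH(u(t),v(t))-\psi(t+h)\HH(u(t),v(t+h))}{h}\dx\dt,
\]
and for $h<0$ it is at most this quantity. The integrand is dominated by a multiple of $1+|u|^p$, and converges a.e.\ to $-\psi_t\HH-\psi v_t\pl_b\HH$. The two inequalities together give the claim.
\end{proof}

\section{Comparison Estimates}

All comparison functions will depend on $x_1$ and $t$ only. When dealing with them we write $x$ for $x_1$.

A Lipschitz function $v$ on $[0,R]\times[t_1,t_2]$ is an \emph{upper (lower) barrier} if $\beta'(v)v_t$, set equal to zero on $\{v=0\}$, and the distributional derivative $\pl_x\beta(v_x)$ are both integrable, and
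\[
\beta'(v)v_t-\pl_x\beta(v_x)\ge(\le)\,0\quad\text{a.e.}
\]
The barrier is \emph{exact} if equality holds. Constants are exact barriers.

\begin{proposition}\label{P:comp}
Let $u$ be a weak solution with datum $g$, and let $v$ be an upper (lower) barrier with $v\ge(\le)\,g$ on $[0,R]\times[t_1,t_2]$. Then
\[
t\mapsto\int_E\big(\beta(u)-\beta(v)\big)_\pm\dx
\]
is non-increasing on $[t_1,t_2]$. The upper sign refers to upper barriers.
\end{proposition}

\begin{proof}
By \eqref{scaling} with $M=-1$ it suffices to treat upper barriers. Apply Lemma~\ref{L:chain} with $\psi=1$ and $H(s)=H_\delta(s)=\min\{s_+/\delta,1\}$, $0<\delta<1$. This is allowed, as $0\le H_\delta(u-v)\le|u-g|/\delta$.

For a.e.\ $t$, the function $H_\delta(u-v)$, extended by zero in the case of \eqref{D}, is absolutely continuous on almost every segment parallel to $e_1$ and vanishes for $x_1=0$ and $x_1=R$. Using both conditions in \eqref{mono} and integrating by parts in $x_1$, we get
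\begin{align*}
-\int_E\A(x,t,Du)\cdot DH_\delta(u-v)\dx
&\le-\int_E\beta(v_x)\,\pl_{x_1}H_\delta(u-v)\dx\\
&\le\int_E\beta'(v)v_t\,H_\delta(u-v)\dx .
\end{align*}
Therefore, for $t_1\le\tau_1<\tau_2\le t_2$,
\begin{equation}\label{pre}
\int_E\HH_\delta(u,v)\dx\Big|_{\tau_1}^{\tau_2}
\le\int_{\tau_1}^{\tau_2}\!\!\int_E\big[\beta'(v)v_tH_\delta(u-v)+v_t\,\pl_b\HH_\delta(u,v)\big]\dx\dt ,
\end{equation}
where
\[
\pl_b\HH_\delta(u,v)=-\tfrac1\delta\big(\beta(\min\{u,v+\delta\})-\beta(v)\big)_+ .
\]
The integrand on the right of \eqref{pre} vanishes on $\{u\le v\}$, and a.e.\ on $\{v=0\}$, where $v_t=0$ a.e. At the remaining points it tends to zero as $\delta\downarrow0$. By \eqref{alg}, $|\pl_b\HH_\delta|\le\gm(|v|+\delta)^{p-2}$. This is bounded if $p\ge2$, and is at most $\gm\beta'(v)$ if $p<2$. So dominated convergence applies. Since $\HH_\delta(u,v)$ increases to $(\beta(u)-\beta(v))_+$, the proof is complete.
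\end{proof}

In particular, an inequality between $u$ and a barrier that holds at time $t_1$ persists. Taking constants we obtain
\begin{equation}\label{max}
\|u(\cdot,t)\|_\infty\le\max\Big\{\|u(\cdot,t_1)\|_\infty,\ \sup_{[0,R]\times[t_1,t]}|g|\Big\}.
\end{equation}

\section{Two Exact Barriers}

\subsection{A Travelling Wave}

\begin{lemma}\label{L:wave}
There are a non-decreasing function $F\in C^1(\R)$ and a number $s_1>0$, depending only on $p$, such that
\[
F(0)=-1,\qquad F(s_1)=1,\qquad |F(s)|+F'(s)\le\gm e^{\gm s_+},
\]
and $F(x+t+c)$ is an exact barrier for every $c\in\R$.
\end{lemma}

\begin{proof}
Solve $F'=\beta^{-1}(\beta(F)+\beta(2))$, $F(0)=-1$, by separation of variables. If the value $-2$ is attained, continue $F$ to the left by this constant. The right-hand side is positive for $F>-2$ and grows linearly, so $F$ is defined on $\R$, reaches the value $1$, and obeys the stated bound. The only zero of $F$ is simple. Hence $\beta(F)$ is locally absolutely continuous. Differentiating $\beta(F')=\beta(F)+\beta(2)$ gives the barrier equation.
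\end{proof}

\subsection{A Self-Similar Solution}
Put $\alpha=\frac{p-1}2$. The next lemma provides a solution that is close to $e^{x+t}$, in the logarithmic sense, for a time of order $k$, and is exponentially small after a larger time of the same order.

\begin{lemma}\label{L:self}
For each $k\ge1$ there is a function $\Theta=\Theta_k$ on $[0,k]\times[0,\infty)$, which is an exact barrier on bounded time intervals and has the following properties.
\begin{itemize}
\item[(i)] For a constant $\gm_o$ depending only on $p$,
\[
|\Theta(x,t)|\le e^{\gm_ok}\Big(1+\frac tk\Big)^{-\alpha k},\qquad|\Theta_x|+|\Theta_t|\le e^{\gm_ok}.
\]
\item[(ii)] For each $\eps\in(0,\frac12)$ there is $\sigma\in(0,1)$, depending only on $p$ and $\eps$, such that $\Theta$ is smooth and positive on $[0,\sigma k]^2$. On this square $\ell=\log\Theta$ satisfies
\[
\ell(0,0)=0,\qquad|\ell_x-1|\le\eps,\qquad|\ell_t-1|\le\eps,\qquad|\ell_{xx}|\le\eps .
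\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $y_o=p(1+\alpha)>1$. Consider, for $y\le y_o$, the system
\begin{equation}\label{sys}
f'=k\,\beta^{-1}\Big(\psi-\frac yp\beta(f)\Big),\qquad
\psi'=\Big(\frac1p-\alpha(p-1)k\Big)\beta(f),
\end{equation}
with $f(y_o)=1$ and $\psi(y_o)=\alpha$. Then $f'(y_o)=-k$. The right-hand sides are continuous, so a local $C^1$ solution exists. For $\mathcal N=|f|^p+|\psi|^{p'}$ and $0\le y\le y_o$ we have
\[
|f'|\le\gm k\,\mathcal N^{\frac1p},\qquad|\psi'|\le\gm k\,\mathcal N^{\frac1{p'}},\qquad\text{hence}\qquad|\mathcal N'|\le\gm k\,\mathcal N .
\]
So the solution extends to $[0,y_o]$ and satisfies $e^{-\gm k}\le\mathcal N\le e^{\gm k}$ there. The upper bound gives $|f|+|f'|\le e^{\gm k}$. The lower bound shows that $\psi\ne0$, and thus $f'\neq0$, at each zero of $f$. Consequently $f$ has finitely many zeros, $|f|^{p-2}$ is integrable, and $\beta(f)$ and $\beta(f')$ are absolutely continuous. Eliminating $\psi$ from \eqref{sys} we find
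\begin{equation}\label{ode}
\big(\beta(f'/k)\big)'+\frac yp\big(\beta(f)\big)'+\alpha(p-1)k\,\beta(f)=0 .
\end{equation}

Define
\[
\Theta(x,t)=S^{-\alpha k}f(y),\qquad S=1+\frac tk,\qquad y=\Big(y_o-\frac xk\Big)S^{-\frac1p}\in(0,y_o].
\]
Off the null set $\{\Theta=0\}$ we compute
\begin{align*}
\pl_x\beta(\Theta_x)&=\tfrac1kS^{-\alpha(p-1)k-1}\big(\beta(f'/k)\big)',\\
\beta'(\Theta)\Theta_t&=-\tfrac1kS^{-\alpha(p-1)k-1}\Big[\alpha(p-1)k\,\beta(f)+\frac yp\big(\beta(f)\big)'\Big].
\end{align*}
Both expressions are locally integrable, and they agree by \eqref{ode}. Thus $\Theta$ is an exact barrier, and (i) follows from the bounds on $f$ and $f'$.

To prove (ii), let $z=-f'/(kf)$, so that $z(y_o)=1$. As long as $f>0$ and $z>0$, the function $f$ is smooth and \eqref{ode} becomes
\[
z^{p-2}z'=k\,G(y,z),\qquad G(y,z)=z^p-\frac{yz}p+\alpha .
\]
In terms of $z$,
\[
\ell_x=S^{-\frac1p}z,\qquad\ell_t=\frac1S\Big(\frac{yz}p-\alpha\Big),\qquad\ell_{xx}=-S^{-\frac2p}z^{2-p}G(y,z).
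\]
These are continuous functions of $(S,y,z)$ that do not involve $k$. Since $G(y_o,1)=0$, their values at $(1,y_o,1)$ are $1$, $1$ and $0$. Hence there is $\delta\in(0,\frac12)$ such that the inequalities in (ii) hold whenever $|S-1|$, $|y-y_o|$ and $|z-1|$ are at most $\delta$.

Next, $G_z(y_o,1)=p-1-\alpha=\alpha>0$. After decreasing $\delta$, there is therefore $\delta'\in(0,\delta]$ with
\[
G(y,1-\delta)<0<G(y,1+\delta)\qquad\text{for }y\in[y_o-\delta',y_o].
\]
As $y$ decreases from $y_o$ to $y_o-\delta'$, the function $z$ cannot leave $[1-\delta,1+\delta]$. Also $f$ stays positive, because $(\log f)'=-kz$. It remains to take $\sigma$ so small that $S\le1+\delta$ and $y\ge y_o-\delta'$ on $[0,\sigma k]^2$. None of these choices depends on $k$.
\end{proof}

\section{Reduction of the Supremum}

In this section $p\neq2$ and $R=\Lm\ge1$. In both \eqref{D} and \eqref{M} we then have $E\subset(0,\Lm)^N$, so $|E|\le\Lm^N$. The following proposition is the heart of the paper.

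\begin{proposition}\label{P:cycle}
There is $\gm_*\ge1$, depending only on the data, with the following property. For each $\Lm\ge1$ there is a Lipschitz function $h_\Lm$ on $[0,\Lm]\times[0,\gm_*\Lm]$, which vanishes for $t=0$ and $t=\gm_*\Lm$ and satisfies
\[
|h_\Lm|+|\pl_xh_\Lm|+|\pl_th_\Lm|\le e^{\gm_*\Lm},
\]
such that every weak solution with datum $h_\Lm$ and $\|u(\cdot,0)\|_\infty\le1$ satisfies
\[
\|u(\cdot,\gm_*\Lm)\|_\infty\le e^{-\Lm}.
\]
\end{proposition}

It will be assembled from Lemmas~\ref{L:pos}--\ref{L:DG}.

\subsection{Making the Solution Positive}
By Lemma~\ref{L:wave} we can fix $\gm_1\ge2$, depending only on $p$, such that $F(\Lm+s_1)\le e^{\gm_1\Lm}$ for all $\Lm\ge1$.

\begin{lemma}\label{L:pos}
Suppose $\|u(\cdot,0)\|_\infty\le1$ and $g=\big(F(x+t-\Lm)\big)_+$ for $0\le t\le\Lm+s_1$. Then
\[
1\le u(\cdot,\Lm+s_1)\le e^{\gm_1\Lm}.
\]
\end{lemma}

\begin{proof}
The exact barrier $v=F(x+t-\Lm)$ satisfies $v\le g$ and $v(\cdot,0)\le-1\le u(\cdot,0)$. By Proposition~\ref{P:comp}, $u(\cdot,\Lm+s_1)\ge F(x+s_1)\ge1$. The upper bound follows from \eqref{max}.
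\end{proof}

\subsection{A Contraction Lemma}
This is the only place where $p\neq2$ is used.

\begin{lemma}\label{L:flush}
There is $\eps\in(0,\frac12)$, depending only on $p$, for which the following holds with the corresponding $\sigma$ from Lemma~\ref{L:self}. For each $L\ge1$ there is $K\ge1$, depending only on $p$ and $L$, such that if $k=K\Lm/\sigma$, $t_*\ge K\Lm$,
\[
1\le u(\cdot,0)\le e^{\gm_1\Lm}\qquad\text{and}\qquad g=\Theta_k\ \text{ for }0\le t\le t_*,
\]
then
\[
\int_{E\times\{t_*\}}\big|\beta(u)-\beta(\Theta_k)\big|\dx\le\Lm^Ne^{-L\Lm}.
\]
\end{lemma}

\begin{proof}
Set
\[
\kappa=\frac{(p-2)^2}8>0,\qquad\theta=p-1+\kappa=\frac{p^2}4-\kappa .
\]
We work on $[0,\Lm]\times[0,K\Lm]\subset[0,\sigma k]^2$, where Lemma~\ref{L:self}(ii) applies. For smooth $w$ with $w_x>0$, the function $v=e^w$ satisfies
\[
\beta'(v)v_t-\pl_x\beta(v_x)=(p-1)v^{p-1}\mathcal P[w],\qquad\mathcal P[w]=w_t-w_x^{p-2}w_{xx}-w_x^p .
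\]
In particular $\mathcal P[\ell]=0$. Define
\[
\phi=\eps\log(1+e^{-s}),\qquad s=\frac p2x+\theta t-s_o,\qquad s_o=\Big(\frac p2+\frac{\gm_1}\eps\Big)\Lm .
\]
With $\omega=e^{-s}/(1+e^{-s})\in(0,1)$ we have
\[
\phi_t=-\theta\eps\omega,\qquad\phi_x=-\frac p2\eps\omega,\qquad0\le\phi_{xx}\le\frac{p^2}4\eps\omega .
\]
Let $\eps\le1/(p+2)$. Then $|\ell_x\pm\phi_x-1|\le(1+\frac p2)\eps\le\frac12$. Subtracting $\mathcal P[\ell]=0$, we get
\begin{align*}
\pm\mathcal P[\ell\pm\phi]
&=\phi_t-(\ell_x\pm\phi_x)^{p-2}\phi_{xx}\\
&\quad\mp\big[(\ell_x\pm\phi_x)^{p-2}-\ell_x^{p-2}\big]\ell_{xx}\mp\big[(\ell_x\pm\phi_x)^p-\ell_x^p\big].
\end{align*}
We apply the mean value theorem to the two brackets and use $|\ell_{xx}|\le\eps$. With $\gm$ depending only on $p$, this gives
\[
\pm\mathcal P[\ell\pm\phi]\ge\eps\omega\Big[-\theta-\frac{p^2}4+\frac{p^2}2-\gm\eps\Big]=\eps\omega(\kappa-\gm\eps).
\]
Fix $\eps$ so small that $\gm\eps\le\kappa$ and $(p-1)\eps\le\kappa/2$. Then $\Theta e^{\phi}$ is an upper barrier and $\Theta e^{-\phi}$ is a lower barrier. They lie above and below $g=\Theta$, respectively.

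At $t=0$ we have $0\le\ell\le2\Lm$ and $0\le\log u\le\gm_1\Lm$. Hence
\[
|\log u-\ell|\le\gm_1\Lm\le-\eps s\le\phi\qquad\text{at }t=0 .
\]
Proposition~\ref{P:comp} now yields $\Theta e^{-\phi}\le u\le\Theta e^{\phi}$ for $0\le t\le K\Lm$.

Take $K$ so large that $\theta K\Lm\ge s_o$. At time $t=K\Lm$,
\[
\phi\le e^{s_o-\theta K\Lm}\le1,\qquad\ell\le2\Lm+(1+\eps)K\Lm .
\]
Since $(p-1)(1+\eps)-\theta\le-\kappa/2$, it follows that at this time
\[
\big|\beta(u)-\beta(\Theta)\big|\le\Theta^{p-1}\big(e^{(p-1)\phi}-1\big)\le\gm\,\phi\,e^{(p-1)\ell}\le\exp\Big[\Big(\gm_2-\frac\kappa2K\Big)\Lm\Big],
\]
where $\gm_2$ depends only on $p$. Enlarge $K$ so that $\kappa K/2\ge\gm_2+L$, and integrate over $E$. This proves the assertion with $K\Lm$ in place of $t_*$. Since $\Theta$ is an exact barrier and equals $g$, Proposition~\ref{P:comp} carries the bound forward to time $t_*$.
\end{proof}

\subsection{A De Giorgi-type Lemma}

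\begin{lemma}\label{L:DG}
There is $\nu\in(0,1)$, depending only on the data, with the following property. Suppose that for all $t\in[t_o,t_o+1]$,
\[
g(\cdot,t)=0,\qquad\|u(\cdot,t)\|_\infty\le m,\qquad\int_{E\times\{t\}}|u|^{p-1}\dx\le\nu m^{p-1}.
\]
Then $\|u(\cdot,t_o+1)\|_\infty\le m/2$.
\end{lemma}

\begin{proof}
By \eqref{scaling} we may take $t_o=0$, $m=1$, and prove the upper bound only. Let
\[
k_n=\frac12-\frac1{2^{n+2}},\qquad\tau_n=\frac12-\frac1{2^{n+1}},\qquad Y_n=\big|\{u>k_n\}\cap\big(E\times(\tau_n,1)\big)\big| .
\]
Use Lemma~\ref{L:chain} with $v=k_n$ and $H(s)=s_+$, and with a piecewise linear $\psi(t)$ that equals $0$ for $t\le\tau_n$ and $1$ for $t\ge\tau_{n+1}$. As $\frac14\le k_n$ and $u\le1$, \eqref{alg} gives $\HH(u,k_n)\simeq(u-k_n)_+^2$. By \eqref{growth},
\[
\sup_{\tau_{n+1}\le t\le1}\int_E(u-k_n)_+^2\dx+\int_{\tau_{n+1}}^1\int_E|D(u-k_n)_+|^p\dx\dt\le\gm2^nY_n .
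\]
Integrating \eqref{GN} in time we obtain
\[
2^{-(n+3)p\frac{N+2}N}\,Y_{n+1}\le\int_{\tau_{n+1}}^1\int_E(u-k_n)_+^{p\frac{N+2}N}\dx\dt\le\gm\big(2^nY_n\big)^{1+\frac pN}.
\]
Moreover $Y_0\le4^{p-1}\nu$. If $\nu$ is small enough, then $Y_n\to0$ by \cite[Chapter~I, Lemma~4.1]{DB}. Thus $u\le\frac12$ a.e.\ in $E\times(\frac12,1)$. By continuity in $L^p$ the same holds at $t=1$.
\end{proof}

\subsection{Proof of the Reduction of the Supremum}

\begin{proof}[Proof of Proposition~\ref{P:cycle}]
We first fix the constants. Take $\sigma$ from Lemma~\ref{L:flush} and $\nu$ from Lemma~\ref{L:DG}, and put $L=N+p-1+\log(3/\nu)$. Then
\begin{equation}\label{L}
3\Lm^Ne^{-L\Lm}\le\nu e^{-(p-1)\Lm}\qquad\text{for all }\Lm\ge1 .
\end{equation}
Let $K$ be given by Lemma~\ref{L:flush} for this $L$, and let $k=K\Lm/\sigma\ge\Lm$. Choose $S_*\ge2$ with $(e^{\gm_o}S_*^{-\alpha})^{p-1}\le e^{-L}$, and put $t_*=(S_*-1)k\ge K\Lm$. By Lemma~\ref{L:self}(i),
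\begin{equation}\label{small}
|\Theta_k(\cdot,t_*)|\le\eta,\qquad\text{where }\ \eta^{p-1}=e^{-L\Lm}.
\end{equation}
The numbers $L$, $K$, $\sigma$, $S_*$ depend only on the data.

The datum $h=h_\Lm$ consists of five consecutive pieces. In each piece, time is counted from its beginning.

\smallskip
\emph{Step 1.} For a time $\Lm+s_1$, let $h=(F(x+t-\Lm))_+$. This vanishes at $t=0$. By Lemma~\ref{L:pos}, at the end of this step
\begin{equation}\label{range}
1\le u\le e^{\gm_1\Lm}.
\end{equation}

\emph{Step 2.} For a unit time, let $h$ pass linearly in $t$ from $F(x+s_1)$ to $\Theta_k(x,0)$. Both functions take values in $[1,e^{\gm_1\Lm}]$; for the second this follows from Lemma~\ref{L:self}(ii). Comparison with constants shows that \eqref{range} persists.

\smallskip
\emph{Step 3.} For a time $t_*$, let $h=\Theta_k$. By Lemma~\ref{L:flush} and \eqref{small}, at the end of this step
\begin{equation}\label{tail}
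\int_E\big(\beta(u)-\beta(\eta)\big)_+\dx\le\Lm^Ne^{-L\Lm},\qquad\int_E\big(\beta(u)+\beta(\eta)\big)_-\dx\le\Lm^Ne^{-L\Lm}.
\end{equation}

\emph{Step 4.} For a unit time, let $h$ pass linearly in $t$ from $\Theta_k(x,t_*)$ to zero.

\smallskip
\emph{Step 5.} From then on let $h=0$.

\smallskip
By Lemmas~\ref{L:wave} and~\ref{L:self}, $h$ is Lipschitz and $|h|+|h_x|+|h_t|\le e^{\gm_3\Lm}$, with $\gm_3$ depending only on the data. By \eqref{max}, $|u|\le e^{\gm_3\Lm}$ at all times.

During Steps 4 and 5 we have $|h|\le\eta$. So \eqref{tail} persists, by Proposition~\ref{P:comp} with the barriers $\pm\eta$. Together with \eqref{L}, this shows that throughout Step 5
\[
\int_E|u|^{p-1}\dx\le|E|\,\eta^{p-1}+2\Lm^Ne^{-L\Lm}\le\nu e^{-(p-1)\Lm}.
\]
Hence, by Lemma~\ref{L:DG} and \eqref{max}, any bound $|u|\le m$ with $m\ge e^{-\Lm}$ improves to $|u|\le m/2$ after a unit time. Starting from $m=e^{\gm_3\Lm}$, we reach $|u|\le e^{-\Lm}$ after at most $1+(\gm_3+1)\Lm/\log2$ units of time, and this bound persists.

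The total time used is at most $\gm\Lm$. Any $\gm_*\ge\max\{1,\gm,\gm_3\}$ has the required properties.
\end{proof}

\section{Proof of Theorems~\ref{T1} and~\ref{T2}}

\subsection{The Choice of Scales}
Let $\gm_*$ be as in Proposition~\ref{P:cycle}, and set
\[
b=1+\frac1{\gm_*+1},\qquad\bar\gm=\frac{\gm_*}{1-b^{1-p}}\ge1,\qquad\Lm_0=\max\Big\{1,\Big(\frac{\bar\gm R^p}T\Big)^{\frac1{p-1}}\Big\}.
\]
Starting from $t_0=0$ and $M_0=1$, define for $j\ge0$
\[
\Lm_j=b^j\Lm_0,\qquad\varrho_j=\frac R{\Lm_j},\qquad t_{j+1}=t_j+\gm_*\Lm_j\varrho_j^p,\qquad M_{j+1}=e^{-\Lm_j}M_j .
\]
Since $p>1$, the times $t_j$ increase to a finite limit $T_*$, and
\begin{equation}\label{times}
T_*-t_j=\bar\gm R^p\Lm_j^{1-p}.
\end{equation}
In particular $T_*\le T$. Moreover $\sum_{i<j}\Lm_i=(\gm_*+1)(\Lm_j-\Lm_0)$, so that
\begin{equation}\label{amp}
M_je^{\gm_*\Lm_j}=\exp\big[(\gm_*+1)\Lm_0-\Lm_j\big].
\end{equation}

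\subsection{The Boundary Datum}
Define
\[
g(x,t)=M_j\,h_{\Lm_j}\Big(\frac x{\varrho_j},\frac{t-t_j}{\varrho_j^p}\Big)\quad\text{for }t_j\le t\le t_{j+1},\qquad g=0\quad\text{for }T_*\le t\le T .
\]
This function is continuous at each $t_j$, where it vanishes, and at $T_*$, by \eqref{amp}. On the $j$-th interval its first derivatives are bounded by
\[
\big(\varrho_j^{-1}+\varrho_j^{-p}\big)\exp\big[(\gm_*+1)\Lm_0-\Lm_j\big],
\]
which is bounded in $j$. So $g$ is Lipschitz. It depends only on $R$, $T$ and the data.

\subsection{The Proof Concluded}
Let $u$ be any weak solution with datum $g$ and $\|u_o\|_\infty\le1$. We claim that $\|u(\cdot,t_j)\|_\infty\le M_j$ for all $j$. This holds for $j=0$. If it holds for some $j$, then
\[
\tilde u(x,t)=M_j^{-1}u\big(\varrho_jx,\,t_j+\varrho_j^pt\big)
\]
is a weak solution in $\varrho_j^{-1}E\subset(0,\Lm_j)^N$ with datum $h_{\Lm_j}$ and $\|\tilde u(\cdot,0)\|_\infty\le1$. Proposition~\ref{P:cycle} gives the claim for $j+1$.

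As $M_j\to0$ and $u\in C([0,T];L^p(E))$, we conclude that $u(\cdot,T_*)=0$. By \eqref{max}, $u$ vanishes for $T_*\le t\le T$.

Finally, let $t\in[t_j,t_{j+1}]$. By \eqref{max}, both $|g|$ and $|u|$ are bounded at time $t$ by the quantity in \eqref{amp}. By \eqref{times}, $T-t\ge R^p\Lm_{j+1}^{1-p}$, and therefore
\[
\Lm_j\ge\frac12\Lm_{j+1}\ge\frac12\Big(\frac{R^p}{T-t}\Big)^{\frac1{p-1}}.
\]
With the definition of $\Lm_0$, this gives \eqref{cost}. \qed

\section{Proof of Theorem~\ref{T3}}

By scaling we take $R=1$ and $T\le1$. We may assume that $M=\|u\|_\infty$ is finite. Let $0\le\zeta\le1$ be a Lipschitz function that equals $1$ on $B_{3/4}$, vanishes on $\pl B_1$, and satisfies $|D\zeta|\le4$. For $\lambda>0$ put
\[
\psi=\zeta^pe^{-\lambda d},\qquad d(x,t)=\Big(|x|-\frac12+\frac t{4T}\Big)_+ .
\]
Then $\psi=1$ on $B_{1/4}\times[0,T]$, and $d\ge\frac14$ wherever $D\zeta\neq0$. Use Lemma~\ref{L:chain} with $v=0$ and $H(s)=s$, so that $\HH(u,0)=|u|^p/p'$. By \eqref{growth} and Young's inequality,
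\begin{align*}
\frac1{p'}\ddt\int_{B_1}|u|^p\psi\dx&+\frac{C_o}2\int_{B_1}|Du|^p\psi\dx\\
&\le\Big(\gm\lambda^p-\frac\lambda{4p'T}\Big)\int_{B_1\cap\{d>0\}}|u|^p\psi\dx+\gm M^pe^{-\frac\lambda4}.
\end{align*}
Choose $\lambda=(4p'\gm T)^{-1/(p-1)}$, so that the first term on the right vanishes.

Suppose that $M^p\le e^{\lambda/4}$. Integrating in time and using $u(\cdot,0)=1$, we get
\[
\int_0^T\!\!\int_{B_{1/4}}|Du|^p\dx\dt\le\gm .
\]
Now test the equation with a fixed non-negative $\varphi\in C_o^\infty(B_{1/4})$ of integral one. Since $u(\cdot,T)\le0$,
\[
1\le\int\big[\beta(u(\cdot,0))-\beta(u(\cdot,T))\big]\varphi\dx\le\gm\int_0^T\!\!\int_{B_{1/4}}|Du|^{p-1}\dx\dt\le\gm T^{\frac1p}.
\]
This is impossible if $T\le c$ with $c$ small in terms of the data. For such $T$ we must have $M>e^{\lambda/(4p)}$, which is the assertion after decreasing $c$. \qed

\appendix
\section{Existence of Solutions}\label{S:ex}

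For completeness we adapt the time discretization of Alt and Luckhaus \cite{AL} to our setting.

\begin{lemma}
Assume \eqref{growth}--\eqref{mono}. If $g$ is Lipschitz and $u_o$ is bounded, then \eqref{D} and \eqref{M} have a weak solution.
\end{lemma}

\begin{proof}
Constants $C$ may depend on all given quantities, but not on $n$. Let $\tau=T/n$. For $1\le j\le n$ let $g_j$ and $\A_j$ be the time averages of $g$ and $\A$ over $((j-1)\tau,j\tau]$. Put $g_0=g(\cdot,0)$ and $u_0=u_o$. The Minty--Browder theorem provides $u_j\in g_j+\V$ with
\begin{equation}\label{disc}
\int_E\Big[\frac{\beta(u_j)-\beta(u_{j-1})}\tau\,\varphi+\A_j(x,Du_j)\cdot D\varphi\Big]\dx=0\qquad\text{for all }\varphi\in\V .
\end{equation}
Testing with $(u_j\mp M)_\pm$ shows $|u_j|\le M=\max\{\|u_o\|_\infty,\|g\|_\infty\}$. Let $U_n$ and $G_n$ be the step functions with values $u_j$ and $g_j$, and let $\F_n=\A(x,t,DU_n)$. Write
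\[
\mathcal E(a,b)=\int_E\Big[\frac{|a|^p}{p'}-\beta(a)b\Big]\dx .
\]
Testing \eqref{disc} with $u_j-g_j$, using convexity and summing by parts, we obtain
\begin{equation}\label{en}
\iint_{E_T}\F_n\cdot D(U_n-G_n)\dx\dt\le\mathcal E(u_o,g_0)-\mathcal E(u_n,g_n)-\sum_{j=1}^n\int_E\beta(u_{j-1})(g_j-g_{j-1})\dx .
\end{equation}
Hence $DU_n$ is bounded in $L^p(E_T)$.

Next sum \eqref{disc} over the steps $j+1,\dots,j+i$, test with $u_{j+i}-u_j-(g_{j+i}-g_j)$, and sum over $j$. By H\"older's inequality, for $s=i\tau$,
\[
\int_0^{T-s}\!\!\int_E\big(\beta(U_n(t+s))-\beta(U_n(t))\big)\big(U_n(t+s)-U_n(t)\big)\dx\dt\le Cs .
\]
The left side is affine in $s$ between multiples of $\tau$, so this holds for all $s\in(0,T)$. By \eqref{alg}, the uniform bound and the Riesz--Kolmogorov theorem, a subsequence of $U_n$ converges in $L^p(E_T)$ to a bounded function $u\in g+L^p(0,T;\V)$. Along a further subsequence, $\F_n\rightharpoonup\F$ in $L^{p'}$. The identity in \eqref{weak} holds with this $\F$.

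To see that $u$ is continuous in time, let $J\subset(0,T)$ be an interval. Choose a Lebesgue point $s\in J$ of $t\mapsto u(t)\in L^p(E)$ with $u(s)-g(s)\in\V$ and
\[
|J|\int_E|Du(s)|^p\dx\le2\iint_{E\times J}|Du|^p\dx\dt .
\]
Apply Lemma~\ref{L:chain} with $\psi=1$, $H(r)=r$ and $v(t)=u(s)+g(t)-g(s)$. It shows that $\int_E\HH(u,v)\dx$ agrees a.e.\ with an absolutely continuous function on $J$. This function vanishes at $s$, and its variation tends to zero uniformly as $|J|\to0$. By \eqref{alg}, $u$ has a representative in $C([0,T];L^p(E))$. Passing to the limit in the sum of \eqref{disc} then gives $u(\cdot,0)=u_o$ and $\beta(u_n)\rightharpoonup\beta(u(\cdot,T))$.

Finally, Lemma~\ref{L:chain} with $v=g$ and $H(r)=r$ yields
\[
\iint_{E_T}\F\cdot D(u-g)\dx\dt=\mathcal E(u_o,g_0)-\mathcal E\big(u(T),g(T)\big)-\iint_{E_T}\beta(u)g_t\dx\dt .
\]
Compare this with \eqref{en}. Since $DG_n\to Dg$ in $L^p$ and $\mathcal E$ is convex in $\beta(a)$, we find $\limsup\iint\F_n\cdot DU_n\le\iint\F\cdot Du$. Minty's lemma gives $\F=\A(x,t,Du)$.
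\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} H.W. Alt and S. Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z., \textbf{183}, (1983), 311--341.

\bibitem{ALP} R. Anttila, P. Lindqvist and M. Parviainen, \emph{Uniqueness of sign-changing solutions to Trudinger's equation}, arXiv:2602.04748.

\bibitem{AP} R. Anttila and M. Parviainen, \emph{Uniqueness and comparison principle for Trudinger's parabolic equation with H\"older continuous boundary values}, arXiv:2610.37835.

\bibitem{BDGLS} V. B\"ogelein, F. Duzaar, U. Gianazza, N. Liao and C. Scheven, \emph{Lipschitz bounds and gradient continuity for the Trudinger equation}, arXiv:2611.19266.

\bibitem{BDL} V. B\"ogelein, F. Duzaar and N. Liao, \emph{On the H\"older regularity of signed solutions to a doubly nonlinear equation}, J. Funct. Anal., \textbf{281}, (2021), 109173.

\bibitem{CL} N. C\^indea and G. Lacour, \emph{Null controllability of quasilinear parabolic equations with gradient dependent coefficients}, arXiv:2304.08022.

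\bibitem{Co} J.-M. Coron, ``Control and Nonlinearity'', American Mathematical Society, Providence, R.I., 2007.

\bibitem{CDDM} J.-M. Coron, J.I. D\'iaz, A. Drici and T. Mingazzini, \emph{Global null controllability of the 1-dimensional nonlinear slow diffusion equation}, Chin. Ann. Math. Ser. B, \textbf{34}, (2013), 333--344.

\bibitem{CG} J.-M. Coron and S. Guerrero, \emph{Singular optimal control: a linear 1-D parabolic-hyperbolic example}, Asymptot. Anal., \textbf{44}, (2005), 237--257.

\bibitem{DB} E. DiBenedetto, ``Degenerate Parabolic Equations'', Springer-Verlag, New York, 1993.

\bibitem{FR} H.O. Fattorini and D.L. Russell, \emph{Exact controllability theorems for linear parabolic equations in one space dimension}, Arch. Rational Mech. Anal., \textbf{43}, (1971), 272--292.

\bibitem{FLTM} E. Fern\'andez-Cara, J. L\'imaco, Y. Thamsten and D. Menezes, \emph{Local null controllability of a quasi-linear system and related numerical experiments}, arXiv:2608.19023.

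\bibitem{FI} A.V. Fursikov and O.Yu. Imanuvilov, ``Controllability of Evolution Equations'', Seoul National University, Seoul, 1996.

\bibitem{Ge} B. Geshkovski, \emph{Null-controllability of perturbed porous medium gas flow}, ESAIM Control Optim. Calc. Var., \textbf{26}, (2020), Paper No.~85.

\bibitem{Gu} E.N. G\"uichal, \emph{A lower bound of the norm of the control operator for the heat equation}, J. Math. Anal. Appl., \textbf{110}, (1985), 519--527.

\bibitem{Hu} J. Hulshof, \emph{Similarity solutions of the porous medium equation with sign changes}, J. Math. Anal. Appl., \textbf{157}, (1991), 75--111.

\bibitem{HL} R. Hynd and E. Lindgren, \emph{Large time behavior of solutions of Trudinger's equation}, J. Differential Equations, \textbf{274}, (2021), 188--230.

\bibitem{LR} G. Lebeau and L. Robbiano, \emph{Contr\^ole exact de l'\'equation de la chaleur}, Comm. Partial Differential Equations, \textbf{20}, (1995), 335--356.

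\bibitem{LM} J.-L. Lions and B. Malgrange, \emph{Sur l'unicit\'e r\'etrograde dans les probl\`emes mixtes paraboliques}, Math. Scand., \textbf{8}, (1960), 277--286.

\bibitem{Ot} F. Otto, \emph{$L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations}, J. Differential Equations, \textbf{131}, (1996), 20--38.

\bibitem{Se} T.I. Seidman, \emph{Two results on exact boundary control of parabolic equations}, Appl. Math. Optim., \textbf{11}, (1984), 145--152.

\bibitem{SS} J. Sun and P. S\"urig, \emph{Parabolic frequency for doubly nonlinear equations on manifolds}, arXiv:2603.24229.

\bibitem{Tr} N.S. Trudinger, \emph{Pointwise estimates and quasilinear parabolic equations}, Comm. Pure Appl. Math., \textbf{21}, (1968), 205--226.

\end{thebibliography}

\end{document}
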